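\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\VV}{\mathscr{V}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\Ar}{\mathscr{A}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Can}{\operatorname{Can}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Gl}{\operatorname{Gl}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\eq}{\operatorname{eq}}

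\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\title{Homotopical Morita theory for corings without flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berglund and Hess characterized the braided bimodules $X$ that induce Quillen equivalences between categories of comodules over corings in a monoidal model category. Their theorem assumes that the source coring is flat and that $X$ is strongly homotopy flat and strictly dualizable.

We show that for unbounded chain complexes, symmetric spectra and similar stable categories, the characterization holds for all corings and all homotopy flat bimodules, and that its descent condition reduces to faithfulness. The reason is an unconditional descent theorem: the strict coalgebras over the comonad of an enriched left adjoint $L$ always model the localization of the source at the $L$-equivalences.

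Stability cannot be omitted. We give a finite-dimensional counterexample in non-negatively graded chain complexes over a field. In that category, and in simplicial sets, we restore the criterion for all corings by resolving the canonical coring.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A left adjoint with values in a category of comodules factors through the coalgebras over the comonad that it generates. This factorization goes back to Beck and Dubuc \cite{dubuc}, and it is the usual tool for recognizing equivalences between comodule categories \cite{gomez}. Berglund and Hess \cite{bh} carried the method over to corings in a monoidal model category $\VV$. For a braided bimodule $(X,T)\colon (A,C)\to(B,D)$ with $X_B$ strictly dualizable, they factor the induced functor $T_*$ as
\begin{equation}\label{eq:factor}
\VV_A^C\xrightarrow{\ \Can_X\ }\VV_B^{X_*(C)}\xrightarrow{\ (g_T)_*\ }\VV_B^D,
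\end{equation}
where $X_*(C)=X^\vee\otimes_AC\otimes_AX$ is the \emph{canonical coring}. Their main theorem \cite[Theorems 1.1 and 4.15]{bh} says that $T_*$ is a Quillen equivalence exactly when both factors are, that is, when $X$ satisfies \emph{effective homotopic descent} and $g_T$ is \emph{copure}. Besides dualizability, it has two flatness hypotheses. The coring $C$ must be flat, meaning that $-\otimes_AC$ preserves coreflexive equalizers. The module ${}_AX$ must be strongly homotopy flat, meaning that $-\otimes_AX$ preserves weak equivalences and, up to weak equivalence, all finite limits.
\begin{quote}
\emph{Which of these hypotheses are needed?}
\end{quote}
Three lines of earlier work bear on this question.

{\it Tannaka duality.}
To a dg functor $\omega$ from a dg category $\mathcal A$ to finite-dimensional complexes, Pridham associates a dg coalgebra whose derived category of comodules is $\mathcal D(\mathcal A)/\ker\omega$ \cite[Theorem 2.9]{pridham}. This is the closest precedent for our descent theorem.

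{\it Coalgebras in spaces.}
Hess and Shipley \cite{hs} prove that retractive spaces over a simplicial set $Y$ and $Y_+$-comodules become Quillen equivalent after localization at a homology theory. Hess and K\c{e}dziorek \cite{hk} study the model categories of coalgebras for several strictly comonadic simplicial adjunctions.

{\it Coherent coalgebras.}
Lurie's Barr--Beck theorem \cite[Theorem 4.7.3.5]{ha} recognizes $\infty$-categories of homotopy coherent coalgebras. In addition to conservativity, it requires that certain totalizations be preserved. The coalgebras in this paper are strict, as in \cite{bh}, and we do not claim that they model the coherent ones.

\subsection*{Results}
Our first two results concern \emph{stable base categories} (Hypothesis \ref{hyp:base}). These include the category $\Sp^\Sigma$ of symmetric spectra and the category $\Ch_R$ of unbounded complexes over a commutative ring, with either the quasi-isomorphisms or the chain homotopy equivalences. These are all the stable examples listed in \cite{bh}. When $X_B$ is not dualizable, we replace $X_*(C)$ in \eqref{eq:factor} by the \emph{canonical comonad}
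$$K_X=\Map_B(X,-)\otimes_AC\otimes_AX$$
on $\VV_B$. We speak of derived equivalences, so no model structure on comodules is needed. Where the model structures exist, these are the Quillen equivalences.

\begin{theorem}\label{thm:main}
Let $\VV$ be a stable base category, and let $(X,T)\colon(A,C)\to(B,D)$ be a braided bimodule between arbitrary corings, with ${}_AX$ homotopy flat. Then $T_*\colon\VV_A^C\to\VV_B^D$ is a derived equivalence if and only if
\begin{enumerate}
\item $-\otimes_AX$ reflects weak equivalences of $C$-comodules, and
\item $g_T$ is copure.
\end{enumerate}
Moreover, \textup{(1)} holds if and only if $X$ satisfies effective homotopic descent with respect to $C$.
\end{theorem}

Homotopy flatness says only that $-\otimes_AX$ preserves weak equivalences. It follows from the assumption, also made in \cite{bh}, that $-\otimes_AX$ is left Quillen, whenever all $A$-modules are cofibrant, as they are in the injective model structures. For chain complexes the existence of model structures on comodules is enough for this implication (Proposition \ref{prop:automatic}). In these cases, none of the three hypotheses above remains.

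Theorem \ref{thm:main} rests on the following result, which assumes nothing about $C$ or $X$.

\begin{theorem}[Unconditional descent]\label{thm:descent}
Let $\VV$ be a stable base category. For every coring $(A,C)$ and every bimodule ${}_AX_B$, the functor $\Can_X$ induces an equivalence
$$\VV_A^C[W_X^{-1}]\simeq\Ho\big(\VV_B^{K_X}\big),$$
where $W_X$ is the class of morphisms $f$ such that $f\otimes_AX$ is a weak equivalence.
\end{theorem}

The flatness hypotheses in \cite{bh} serve to control the equalizers that define the right adjoints in \eqref{eq:factor}. Our proof avoids equalizers. We reconstruct the double suspension of a coalgebra by a finite \emph{colimit}, which every left adjoint preserves.

One would like the theorem of Berglund and Hess to hold for all corings in every $\VV$. This is false.

\begin{theorem}\label{thm:counter}
Let $\VV$ be the model category of non-negatively graded chain complexes over a field. There is a braided bimodule $(X,T)\colon(A,C)\to(B,D)$ between finite-dimensional corings, with $X_B$ strictly dualizable, ${}_AX$ free of rank one and $B$ fibrant, such that $T_*$ is a Quillen equivalence but neither factor in \eqref{eq:factor} is.
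\end{theorem}

The only hypothesis of \cite[Theorem 4.15]{bh} that fails here is the flatness of $C$. The unstable statement can nevertheless be repaired, by passing to a \emph{resolved canonical comonad} $\widetilde K_X$, which models the derived functor of $K_X$ (Definition \ref{def:resolved}).

\begin{theorem}\label{thm:resolved}
Suppose that $\VV_A^C$ and $\VV_B^D$ have model structures left-induced from $\VV_A$ and $\VV_B$, that $\VV_A^C$ is combinatorial, and that the cofibrations in $\VV_B$ are effective monomorphisms. Let $(X,T)\colon(A,C)\to(B,D)$ be any braided bimodule such that $-\otimes_AX$ is left Quillen. Then $T_*$ is a Quillen equivalence if and only if
\begin{enumerate}
\item $-\otimes_AX$ reflects weak equivalences between cofibrant $C$-comodules, and
\item the morphism of comonads $\widetilde g_T\colon\widetilde K_X\to-\otimes_BD$ is copure.
\end{enumerate}
Moreover, \textup{(1)} holds if and only if the comparison functor to $\widetilde K_X$-coalgebras is a derived equivalence.
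\end{theorem}

This applies to all corings in simplicial sets, pointed simplicial sets and non-negatively graded chain complexes. We do not know whether the resolution can be avoided for simplicial sets.

Section \ref{sec:comonads} reduces the Morita criterion to a property that we call local descent. Section \ref{sec:stable} establishes this property in the stable case, and Section \ref{sec:resolved} does so for resolved comonads. Section \ref{sec:chains} treats chain complexes and contains the counterexample. An appendix collects the facts about combinatorial model categories that we use.

\section{Comonads and descent}\label{sec:comonads}
In this section we extend the factorization \eqref{eq:factor} to arbitrary adjunctions and isolate the formal part of the argument.

Throughout the paper, $(\VV,\otimes,\kk)$ is a closed symmetric monoidal model category. A \emph{coring} $(A,C)$ is an algebra $A$ in $\VV$ with a comonoid $C$ in $A$-bimodules. We write $\VV_A$ and $\VV_A^C$ for the categories of right modules and right comodules. Their weak equivalences are always those created in $\VV$.

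\subsection{Derived equivalences}
The weak equivalences of every category that we consider are created by a functor to a model category. They therefore satisfy 2-out-of-3, and a morphism that becomes invertible in the homotopy category is a weak equivalence. We form homotopy categories in a larger universe if necessary.

\begin{definition}
Let $F$ be a functor that preserves weak equivalences. It is a \emph{derived equivalence} if it induces an equivalence of homotopy categories. It is a \emph{homotopy equivalence} if there is a functor $G$ in the opposite direction that preserves weak equivalences, such that $FG$ and $GF$ are connected to the identities by zigzags of natural weak equivalences.
\end{definition}

A homotopy equivalence is a derived equivalence, and it also induces an equivalence of $\infty$-categorical localizations. A left Quillen functor that preserves weak equivalences is a derived equivalence if and only if it is a Quillen equivalence \cite[Proposition 1.3.13]{hovey}.

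\subsection{The canonical comonad}
Let $\NN$ be a model category, and let $L\colon\MM\to\NN$ have a right adjoint $R$, with unit $\eta$ and counit $\epsilon$. Write $\NN^K$ for the category of coalgebras $(N,\delta_N)$ over the comonad $K=LR$. The forgetful functor $\UU\colon\NN^K\to\NN$ creates colimits, and we let it create the weak equivalences. The comparison functor is
$$\Can\colon\MM\to\NN^K,\qquad\Can(M)=(LM,L\eta_M).$$
In particular, $\Can(RN)$ is the cofree coalgebra $KN$.

Suppose that $H$ is a comonad on $\NN$ and that $F\colon\MM\to\NN^H$ satisfies $\UU F=L$. The composites
$$LRN\xrightarrow{\ \delta_{FRN}\ }HLRN\xrightarrow{\ H\epsilon_N\ }HN$$
form a morphism of comonads $g\colon K\to H$, and
\begin{equation}\label{eq:general}
F=g_*\circ\Can,
\end{equation}
where $g_*(N,\delta_N)=(N,g_N\delta_N)$; see \cite{dubuc,gomez}.

\begin{example}\label{ex:braided}
A \emph{braided bimodule} $(X,T)\colon(A,C)\to(B,D)$ consists of a bimodule ${}_AX_B$ and a bimodule map $T\colon C\otimes_AX\to X\otimes_BD$ compatible with the comultiplications and counits \cite[\S3.2]{bh}. It lifts the functor $L=-\otimes_AX\colon\VV_A^C\to\VV_B$ to a functor $T_*\colon\VV_A^C\to\VV_B^D$. Here $RN=\Map_B(X,N)\otimes_AC$, so $K=K_X$. We write $\Can_X$ and $g_T$ for $\Can$ and $g$. If $X_B$ is strictly dualizable, then $K_X\cong-\otimes_BX_*(C)$, and \eqref{eq:general} is the factorization \eqref{eq:factor}.
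\end{example}

\begin{definition}\label{def:copure}
A morphism of comonads $g$ is \emph{copure} if $g_*$ is a derived equivalence. If $\MM$ has weak equivalences and $L$ preserves them, then $L$ satisfies \emph{effective homotopic descent} if $\Can$ is a derived equivalence. In Example \ref{ex:braided} we then say that $X$ satisfies effective homotopic descent with respect to $C$.
\end{definition}

\begin{remark}\label{rem:copure}
When the left-induced model structures exist, $g$ is copure if and only if the counit $g_*g^*N\to N$ is a weak equivalence for every fibrant $N$ \cite[Proposition 4.6]{bh}. This is the condition used in \cite[Definition 4.8]{bh}. If $B$ is fibrant in $\VV_B$, as is assumed in \cite[Theorem 4.15]{bh}, then taking $N=D$ shows that a copure morphism of $B$-corings with target $D$ is a weak equivalence. A weak equivalence need not be copure, even for dg coalgebras over a field, by an example of Kaledin \cite[Remark 2.4]{positselski}. Thus condition (2) of Theorem \ref{thm:main} cannot be weakened in this way.
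\end{remark}

\subsection{Local descent}
Call a morphism $f$ of $\MM$ an \emph{$L$-equivalence} if $Lf$ is a weak equivalence. Let $\MM_L$ denote $\MM$ with the $L$-equivalences as weak equivalences.

\begin{definition}
The functor $L$ satisfies \emph{local descent} if $\Can\colon\MM_L\to\NN^K$ is a homotopy equivalence.
\end{definition}

\begin{proposition}\label{prop:formal}
Suppose that $\MM$ has weak equivalences, and that $L$ preserves them and satisfies local descent.
\begin{enumerate}
\item The functor $L$ satisfies effective homotopic descent if and only if it reflects weak equivalences.
\item A functor $F$ as in \eqref{eq:general} is a derived equivalence if and only if $L$ reflects weak equivalences and $g$ is copure.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $F$ is a derived equivalence and that $Lf$ is a weak equivalence. Then $Ff$ is a weak equivalence, so $f$ is invertible in $\Ho\MM$ and is a weak equivalence. Thus $L$ reflects weak equivalences. This applies in particular to $F=\Can$.

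If $L$ reflects weak equivalences, then $\MM=\MM_L$, so $\Can$ is a derived equivalence. By \eqref{eq:general}, $F$ is then a derived equivalence if and only if $g_*$ is. Both statements follow.
\end{proof}

The next criterion is Beck's argument, with weak equivalences in place of isomorphisms; compare \cite[Theorem 4.11]{bh}.

\begin{proposition}\label{prop:beck}
Suppose that every coreflexive pair $u,v$ in $\MM$ has an equalizer, and that $L\eq(u,v)\to\eq(Lu,Lv)$ is always a weak equivalence. Then $L$ satisfies local descent.
\end{proposition}

\begin{proof}
The right adjoint $\Prim$ of $\Can$ sends $N$ to the equalizer of $R\delta_N$ and $\eta_{RN}$, which have the common retraction $R\epsilon_N$. The image of this pair under $L$ has the split equalizer $\delta_N\colon N\to KN$. The counit $\Can\Prim N\to N$ is the comparison map of the hypothesis, so it is a weak equivalence for every $N$. Hence $\Prim$ takes weak equivalences to $L$-equivalences. By the triangle identity, the unit is an $L$-equivalence.
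\end{proof}

\begin{remark}
If $C$ is flat, coreflexive equalizers in $\VV_A^C$ are computed in $\VV_A$. If also ${}_AX$ is strongly homotopy flat, Proposition \ref{prop:beck} applies to $-\otimes_AX$. Proposition \ref{prop:formal} then recovers the theorem of Berglund and Hess in any $\VV$, without dualizability.
\end{remark}

\section{Homotopic descent in stable categories}\label{sec:stable}
We now show that over a stable base category every enriched left adjoint satisfies local descent. We begin with an elementary fact about iterated mapping cones.

\begin{hypothesis}\label{hyp:base}
In this section $\VV$ is pointed, its unit is cofibrant, and $j\colon\kk\to I$ is a cofibration with $I$ weakly contractible. We assume the following.
\begin{itemize}
\item[(a)] Tensoring with a cofibrant object preserves weak equivalences.
\item[(b)] Every pushout square along a split monomorphism, or along a map $j\otimes Y$ with $Y\in\VV$, is a homotopy pushout.
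\end{itemize}
We call $\VV$ a \emph{stable base category} if, in addition, suspension is an equivalence of $\Ho\VV$.
\end{hypothesis}

\begin{example}
The following are stable base categories, with $I$ the usual cone on the unit.
\begin{itemize}
\item The category $\Ch_R$ with the projective model structure, and $\Sp^\Sigma$ with the stable model structure. Condition (a) is standard; for spectra see \cite[\S\S5.3--5.4]{hss}. The maps in (b) are monomorphisms. They are therefore cofibrations in the injective model structure, which has the same weak equivalences and in which all objects are cofibrant. This gives (b).
\item The category $\Ch_R$ with the Hurewicz model structure \cite[Theorem 1.15]{bmr}, whose weak equivalences are the chain homotopy equivalences. All objects are cofibrant, and the maps in (b) are degreewise split injections, hence cofibrations.
\end{itemize}
Pointed simplicial sets and non-negatively graded chain complexes satisfy everything except stability.
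\end{example}

Condition (a) implies that a weak equivalence between cofibrant objects remains one after tensoring with an arbitrary object $Y$. To see this, replace $Y$ by a cofibrant object. In particular, $I\otimes Y$ is weakly contractible.

\subsection{Iterated cones}
Consider a pointed cocomplete category with an action of $\VV$ that preserves colimits in each variable. For $f\colon Y\to Y'$, let $\Cone(f)$ be the pushout of $I\otimes Y\leftarrow Y\to Y'$. Put $S=\coker j$ and
$$\Sigma Y=\Cone(Y\to0)\cong S\otimes Y.$$
Given a sequence $Y^0\xrightarrow{f}Y^1\xrightarrow{h}Y^2$ with $hf=0$, there is a map $\Cone(f)\to Y^2$ that is zero on $I\otimes Y^0$ and $h$ on $Y^1$. We set
$$\Tot(Y^0\to Y^1\to Y^2)=\Cone\big(\Cone(f)\to Y^2\big).$$
This is functorial in the sequence, and it commutes with every functor that preserves colimits and the action. A map $i\colon Y\to Y^0$ with $fi=0$ induces
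\begin{equation}\label{eq:induced}
\Sigma^2Y=\Tot(Y\to0\to0)\longrightarrow\Tot(Y^0\to Y^1\to Y^2).
\end{equation}

\begin{lemma}\label{lem:cones}
Let $i\colon Y\to Y^0$ be a split monomorphism in $\VV$ with cokernel $p\colon Y^0\to Y'$. Let $i'\colon Y'\to Y^1$ be a split monomorphism with cokernel $h\colon Y^1\to Y^2$. For $f=i'p$, the map \eqref{eq:induced} is a weak equivalence.
\end{lemma}

\begin{proof}
By (b), cones in $\VV$ are homotopy cofibers. Hence a morphism of arrows that forms a homotopy pushout square induces a weak equivalence of cones. We factor \eqref{eq:induced} as
$$\Sigma^2Y\longrightarrow\Tot(Y^0\to Y'\to0)=\Sigma\Cone(p)\longrightarrow\Tot(Y^0\to Y^1\to Y^2).$$

The morphism of arrows $(Y\to0)\to(Y^0\to Y')$ is a pushout square along $i$. By (b), it induces a weak equivalence $\Sigma Y\to\Cone(p)$. The first map above is the suspension of this one, so it is a weak equivalence by (a).

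The map $c\colon\Cone(p)\to\Cone(f)$ is the pushout of $i'$ along $Y'\to\Cone(p)$. It is therefore a split monomorphism with cokernel $Y^2$. Thus the morphism of arrows
$$\big(\Cone(p)\to0\big)\longrightarrow\big(\Cone(f)\to Y^2\big)$$
is a pushout square along $c$. By (b) it induces a weak equivalence of cones, and this is the second map above.
\end{proof}

\subsection{Descent after two suspensions}\label{subsec:two}
Let $\MM$ be a pointed cocomplete category with an action of $\VV$ as above. Let $B$ be an algebra, and let $L\colon\MM\to\VV_B$ be a left adjoint that commutes with the actions up to coherent isomorphism. The functor $L$ of Example \ref{ex:braided} is of this kind.

For $Y\in\VV$ and $N\in\VV_B$, the adjoint of $Y\otimes\epsilon_N$ is a map $Y\otimes RN\to R(Y\otimes N)$. Applying $L$ gives $Y\otimes KN\to K(Y\otimes N)$. The action of $\VV$ therefore lifts to $\VV_B^K$, the coaction on $Y\otimes N$ being
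$$Y\otimes N\to Y\otimes KN\to K(Y\otimes N).$$
The functors $\MM\xrightarrow{\Can}\VV_B^K\to\VV_B\to\VV$ preserve colimits and the action, so they commute with $\Sigma$ and $\Tot$.

\begin{theorem}\label{thm:two}
There is a functor $Z\colon\VV_B^K\to\MM$ with natural maps
$$\alpha_N\colon\Sigma^2N\to\Can ZN,\qquad\beta_M\colon\Sigma^2M\to Z\Can M,$$
such that every $\alpha_N$ is a weak equivalence and every $\beta_M$ is an $L$-equivalence.
\end{theorem}

\begin{proof}
Let $N$ be a $K$-coalgebra. Its coaction $\delta_N\colon N\to KN=\Can(RN)$ is a morphism of coalgebras. Let $\pi\colon KN\to N_1$ be its cokernel in $\VV_B^K$, and let
$$d=R\pi\circ\eta_{RN}\colon RN\to RN_1$$
be the morphism of $\MM$ adjoint to $\pi\colon LRN\to N_1$. Since $\pi$ is a morphism of coalgebras,
\begin{equation}\label{eq:key}
\Can(d)=K\pi\circ\delta_{KN}=\delta_{N_1}\circ\pi.
\end{equation}
All of this is natural in $N$. Define
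$$ZN=\Tot\big(RN\xrightarrow{\ d\ }RN_1\longrightarrow\coker d\big).$$

The functor $\Can$ preserves cokernels, and $\pi$ is an epimorphism. So \eqref{eq:key} gives $\Can(\coker d)\cong\coker\delta_{N_1}$, and
$$\Can ZN\cong\Tot\big(KN\xrightarrow{\ \delta_{N_1}\pi\ }KN_1\longrightarrow\coker\delta_{N_1}\big).$$
Let $\alpha_N$ be the map \eqref{eq:induced} induced by $\delta_N$. In $\VV$, the coactions $\delta_N$ and $\delta_{N_1}$ are split by the counit of $K$. Lemma \ref{lem:cones} shows that $\alpha_N$ is a weak equivalence.

Now take $N=\Can M$. The unit $\eta_M\colon M\to RN$ satisfies $\Can(\eta_M)=\delta_N$. The composite $d\eta_M$ is adjoint to $\pi\circ L\eta_M=\pi\delta_N=0$, so it is zero. Let $\beta_M$ be the map \eqref{eq:induced} induced by $\eta_M$. Then $\Can(\beta_M)$ is identified with $\alpha_{\Can M}$, so $\beta_M$ is an $L$-equivalence.
\end{proof}

Stability has not been used so far. It allows us to remove the two suspensions.

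\begin{theorem}\label{thm:local}
If $\VV$ is a stable base category, then $L$ satisfies local descent.
\end{theorem}

\begin{proof}
The functor $S\otimes-$ induces the suspension of $\Ho\VV$. Hence there is a cofibrant object $S'$ such that $S'\otimes S\otimes S\cong\kk$ in $\Ho\VV$. Represent this isomorphism by weak equivalences between cofibrant objects
\begin{equation}\label{eq:zigzag}
S'\otimes S\otimes S\longrightarrow\kk'\longleftarrow\kk.
\end{equation}
Put $G=S'\otimes Z$. By Theorem \ref{thm:two} and (a), the maps
$$S'\otimes\alpha_N\colon S'\otimes\Sigma^2N\to\Can GN,\qquad S'\otimes\beta_M\colon S'\otimes\Sigma^2M\to G\Can M$$
are weak equivalences in $\VV_B^K$ and $\MM_L$, respectively. Tensoring \eqref{eq:zigzag} with $N$ and with $M$ connects their sources to $N$ and $M$ by natural weak equivalences. The resulting zigzag between $\Can G$ and the identity also shows that $G$ takes weak equivalences to $L$-equivalences.
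\end{proof}

Theorem \ref{thm:descent} is the case $L=-\otimes_AX\colon\VV_A^C\to\VV_B$.

\subsection{The Morita--Takeuchi theorem for arbitrary corings}
We can now prove the main theorem, in a form that also covers enriched adjunctions not governed by a braided bimodule.

\begin{theorem}\label{thm:general}
Let $\VV$ be a stable base category and $(B,D)$ a coring. Let $\MM$ and $L\colon\MM\to\VV_B$ be as in Section \ref{subsec:two}, and suppose that $\MM$ has weak equivalences and $L$ preserves them. For a lift $F\colon\MM\to\VV_B^D$ of $L$, the following are equivalent.
\begin{enumerate}
\item $F$ is a derived equivalence.
\item $L$ satisfies effective homotopic descent, and $g$ is copure.
\item $L$ reflects weak equivalences, and $g$ is copure.
\end{enumerate}
The conditions on $L$ in \textup{(2)} and \textup{(3)} are themselves equivalent.
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:local} with Proposition \ref{prop:formal}.
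\end{proof}

Taking $F=T_*$ proves Theorem \ref{thm:main}.

\begin{example}
Let $A\to B$ be a morphism of dg algebras or of symmetric ring spectra, with $B$ homotopy flat as a left $A$-module. By Theorem \ref{thm:descent}, the homotopy category of comodules over the descent coring $B\otimes_AB$ is the Verdier quotient of $\Ho\VV_A$ by the modules $M$ with $M\otimes_AB\simeq0$. Effective homotopic descent holds exactly when all such $M$ are weakly contractible.
\end{example}

\begin{example}
Homotopy flatness can be much weaker than strong homotopy flatness. For the Hurewicz model structure and $A=R$, every bimodule is homotopy flat, so Theorem \ref{thm:main} applies to every braided bimodule out of a dg coalgebra. By contrast, $\mathbb Z/2$ is not strongly homotopy flat over $\mathbb Z$, as the kernel of $2\colon\mathbb Z\to\mathbb Z$ shows.
\end{example}

\section{Resolving the canonical coring}\label{sec:resolved}
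In this section we drop both stability and homotopy flatness. We replace the source category by a Quillen equivalent one, on which the left Quillen functors of interest automatically satisfy Beck's condition.

\begin{hypothesis}\label{hyp:effective}
In this section $\NN$ is a model category whose cofibrations are \emph{effective monomorphisms}: each cofibration $Y\to Y'$ is the equalizer of the two maps $Y'\to Y'\amalg_YY'$.
\end{hypothesis}

Limits and colimits of modules are computed in $\VV$. So the hypothesis holds for $\NN=\VV_B$ if the cofibrations are injective and $\VV$ is the category of simplicial sets, pointed simplicial sets, symmetric spectra, or chain complexes, bounded or not.

\begin{definition}
A \emph{presheaf resolution} of a model category $\MM$ is a left Quillen equivalence $P\colon\PP\to\MM$, where $\PP$ is a category of presheaves of sets with a model structure whose cofibrations are the monomorphisms.
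\end{definition}

Every combinatorial model category has a presheaf resolution (Proposition \ref{prop:resolution}). Ching and Riehl \cite{cr} construct left Quillen equivalences whose source has all objects cofibrant. We use presheaves because we also need the following property.

\begin{proposition}\label{prop:equalizers}
For $\PP$ as above, every left Quillen functor $L\colon\PP\to\NN$ preserves coreflexive equalizers. In particular, $L$ satisfies local descent.
\end{proposition}

\begin{proof}
Let $u,v\colon Y\to Y'$ have a common retraction, and let $E\subseteq Y$ be their equalizer. Both maps are injective, and $u(y)=v(y')$ implies $y=y'\in E$. Therefore
$$(u,v)\colon Y\amalg_EY\to Y'$$
is a monomorphism. Its image $LY\amalg_{LE}LY\to LY'$ is a cofibration, hence a monomorphism. It follows that $Lu$ and $Lv$ have the same equalizer as the two maps $LY\to LY\amalg_{LE}LY$. Since $LE\to LY$ is a cofibration, this equalizer is $LE$ by Hypothesis \ref{hyp:effective}. Now apply Proposition \ref{prop:beck}.
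\end{proof}

\begin{definition}\label{def:resolved}
In the situation of Theorem \ref{thm:resolved}, fix a presheaf resolution $P\colon\PP\to\VV_A^C$, with right adjoint $P'$. With $L$ and $R$ as in Example \ref{ex:braided}, the \emph{resolved canonical comonad} is the comonad
$$\widetilde K_X=LPP'R$$
of the left adjoint $LP$. We let $\widetilde g_T\colon\widetilde K_X\to-\otimes_BD$ be the morphism associated by \eqref{eq:general} to $T_*P$.
\end{definition}

The resolution $P$ can be chosen once for all $X$. If $N$ is a fibrant $B$-module, then $PP'RN\to RN$ is a cofibrant replacement. So $\widetilde K_XN$ is the value at $N$ of the composite of the derived functors of $R$ and $L$.

\begin{proof}[Proof of Theorem \ref{thm:resolved}]
The functors $L$ and $T_*$ are left Quillen, because the model structures are left-induced. All objects of $\PP$ are cofibrant, so $LP$ and $T_*P$ preserve weak equivalences. As $P$ is a Quillen equivalence, $T_*$ is a Quillen equivalence if and only if $T_*P$ is a derived equivalence.

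A left Quillen functor reflects weak equivalences between cofibrant objects if and only if its derived functor reflects isomorphisms. Hence condition (1) holds if and only if $LP$ reflects weak equivalences. By Proposition \ref{prop:equalizers}, $LP$ satisfies local descent. Both assertions now follow from Proposition \ref{prop:formal}, applied to $T_*P$.
\end{proof}

\begin{remark}
The proof applies to any left Quillen functor from a combinatorial model category to $\VV_B^D$. Moreover, the counit in the proof of Proposition \ref{prop:beck} is here an isomorphism, so every $\widetilde K_X$-coalgebra comes from $\PP$. It therefore has a cofibrant underlying module and a cylinder. If $\VV_B$ is combinatorial, Theorem \ref{thm:hkrs} gives the left-induced model structure on $\widetilde K_X$-coalgebras, and copurity can be read as in Remark \ref{rem:copure}.
\end{remark}

\section{The case of chain complexes}\label{sec:chains}
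We finish by examining the two assumptions that remain in Theorem \ref{thm:main}, homotopy flatness and stability. Both arguments use triangular corings, as does the example in \cite[Remark 2.4]{positselski}.

\subsection{Glued categories}
Let $\WW$ be an abelian category and $\Phi\colon\Ar\to\WW$ a functor. Let $\Gl(\Phi)$ be the category of triples $(W,Y,\phi)$ with $W\in\WW$, $Y\in\Ar$ and $\phi\colon W\to\Phi Y$. In particular, $\Gl(0)=\WW\times\Ar$.

Let $L_0\colon\Ar\to\NN$ be a comonadic functor, with right adjoint $R_0$ and unit $\eta$, and write $G=R_0L_0$. Define
$$\Phi^{L_0}(Y)=\eq\big(\Phi(G\eta_Y),\,\Phi(\eta_{GY})\colon\Phi GY\rightrightarrows\Phi G^2Y\big).$$
The maps $\Phi(\eta_Y)$ give a natural transformation $\Phi\to\Phi^{L_0}$.

\begin{lemma}\label{lem:glue}
The functor $\Gl(\Phi)\to\WW\times\NN$, $(W,Y,\phi)\mapsto(W,L_0Y)$, is a left adjoint. Its comonad is
\begin{equation}\label{eq:glue}
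(W,N)\longmapsto(W\oplus\Phi R_0N,\ L_0R_0N),
\end{equation}
and its comparison functor is equivalent to $\Gl(\Phi)\to\Gl(\Phi^{L_0})$.
\end{lemma}

\begin{proof}
The right adjoint sends $(W,N)$ to $(W\oplus\Phi R_0N,R_0N,\mathrm{pr}_2)$, because the component in $\Phi R_0N$ of a morphism to this triple is determined by the others. The unit at $(W,Y,\phi)$ consists of $(1,\Phi(\eta_Y)\phi)$ and $\eta_Y$.

A coalgebra structure on $(W,N)$ therefore consists of an $L_0R_0$-coalgebra structure $\delta$ on $N$ and a map $(1,\psi)\colon W\to W\oplus\Phi R_0N$. Coassociativity in the first component says that
$$\Phi(R_0\delta)\,\psi=\Phi(\eta_{R_0N})\,\psi.$$
By comonadicity we may write $(N,\delta)=(L_0Y,L_0\eta_Y)$. The condition then says that $\psi$ factors through $\Phi^{L_0}(Y)$. The formula for the unit identifies the comparison functor.
\end{proof}

\subsection{Unbounded complexes}
Let $\VV=\Ch_R$, with either class of weak equivalences, and let ${}_AX_B$ be a bimodule. Apply Lemma \ref{lem:glue} with $L_0$ the identity of $\VV_A$ and $\Phi=-\otimes_AX$. It shows that $\Gl(-\otimes_AX)$ is the category of comodules over a $(B\times A)$-coring
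$$C_X=(B\times A)\oplus X.$$

\begin{proposition}\label{prop:automatic}
Suppose that $\VV_A$ and $\VV_B$ have model structures for which $-\otimes_AX$ is left Quillen. If the $C_X$-comodules admit the model structure left-induced from $\VV_B\times\VV_A$, then ${}_AX$ is homotopy flat.
\end{proposition}

\begin{proof}
Let $M$ be a weakly contractible $A$-module, and choose a cofibrant replacement
$$(W',M',\phi')\longrightarrow(M\otimes_AX,M,1).$$
The module $M'$ is cofibrant and weakly contractible, so $M'\otimes_AX$ is weakly contractible. The weak equivalence $W'\to M\otimes_AX$ factors through $\phi'\colon W'\to M'\otimes_AX$. Hence $M\otimes_AX$ is weakly contractible. Now apply this to the cone of a weak equivalence.
\end{proof}

\begin{corollary}
Let $\VV=\Ch_R$. Assume, as in \cite[Hypothesis 4.1]{bh}, that the comodules over every coring have a left-induced model structure, and that $\VV_{B\times A}$ has the product model structure. Let $(X,T)\colon(A,C)\to(B,D)$ be any braided bimodule such that $-\otimes_AX$ is left Quillen. Then $T_*$ is a Quillen equivalence if and only if conditions \textup{(1)} and \textup{(2)} of Theorem \ref{thm:main} hold.\qed
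\end{corollary}

\begin{remark}
Over a field $k$, take $A=k[t]/(t^2)$ and $B=X=k$. Then $-\otimes_AX$ is left Quillen for the projective model structures, but ${}_AX$ is not homotopy flat. So the $C_X$-comodules have no model structure left-induced from the projective one, which over a field is also the relative model structure of \cite[\S5]{bh}. This is one reason why we stated Theorems \ref{thm:main} and \ref{thm:descent} without model structures on comodules.
\end{remark}

\subsection{Non-negatively graded complexes}
Now let $\VV$ be the category of non-negatively graded chain complexes over a field $k$. By Theorem \ref{thm:hkrs}, applied with the usual cylinders, every category $\VV_A$ or $\VV_A^C$ has a model structure with the quasi-isomorphisms as weak equivalences and the injections as cofibrations. Thus $\VV$ satisfies \cite[Hypothesis 4.1]{bh}.

Let $\Lambda=k[t]/(t^2)$, placed in degree $0$, and let $\Ar$ be the category of morphisms $f\colon M\to M'$ in $\VV_\Lambda$. The forgetful functors
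$$L_1\colon\Ar\to\VV_\Lambda\times\VV_\Lambda,\qquad L_2\colon\Ar\to\VV\times\VV,$$
both given by $f\mapsto(M,M')$, have the right adjoints
\begin{align*}
R_1(M,M')&=(\mathrm{pr}_2\colon M\oplus M'\to M'),\\
R_2(V,V')&=R_1\big(\Hom_k(\Lambda,V),\Hom_k(\Lambda,V')\big).
\end{align*}
They are exact and conservative, hence comonadic.

Write ${}_tM$ for the kernel of $t$ on $M$. To $f\in\Ar$ we attach the chain maps
\begin{align*}
\sigma_f&\colon M/Mt\oplus M'\to M'/M't,&(\overline m,m')&\mapsto\overline{f(m)-m'},\\
\tau_f&\colon{}_tM\oplus M'\to{}_tM',&(m,m')&\mapsto f(m)-m't,
\end{align*}
and we define functors $\Phi,\Psi\colon\Ar\to\VV$ by
\begin{align*}
\Phi(f)&=\Tot\big(\ker\sigma_f\to M/Mt\oplus M'\to M'/M't\big),\\
\Psi(f)&=\Tot\big(\ker\tau_f\to{}_tM\oplus M'\to{}_tM'\big).
\end{align*}

\begin{lemma}\label{lem:phi}
The functors $\Phi$ and $\Psi$ have the following properties.
\begin{enumerate}
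\item The complex $\Phi(f)$ is acyclic for every $f$. For $f_0=(0\to k)$, placed in degree $0$, we have $H_0\Psi(f_0)\cong k$.
\item The functor $\Phi R_1$ is the tensor product with a finite-dimensional complex of left $(\Lambda\times\Lambda)$-modules.
\item The map $\Phi\to\Phi^{L_1}$ is an isomorphism, and $\Phi^{L_2}\cong\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The complexes $\Phi(f)$ and $\Psi(f)$ are quasi-isomorphic to $\coker\sigma_f$ and $\coker\tau_f$. The map $\sigma_f$ is always surjective, and $\tau_{f_0}\colon k\to k$ is zero.

(2) For $f=R_1(M,M')$, the source of $\sigma_f$ is $M/Mt\oplus M'/M't\oplus M'$, and $\sigma_f$ is the identity on the middle summand. Hence $\ker\sigma_f\cong M/Mt\oplus M'$ naturally. Each of the three terms defining $\Phi R_1$ is thus a finite sum of the functors $M\otimes_\Lambda k$, $M'\otimes_\Lambda k$ and $M'\otimes_\Lambda\Lambda$. The maps between them are induced by maps of left modules.

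(3) The fork $f\to R_1L_1f\rightrightarrows(R_1L_1)^2f$ becomes a split equalizer after applying $L_1$. The source and the target of $\sigma$ are functors that factor through $L_1$, so they take this fork to equalizers. Limits commute with each other, so $\ker\sigma$ does the same. Hence $\Phi\cong\Phi^{L_1}$.

Multiplication by $t$ gives maps $M/Mt\to{}_tM$ and $M'/M't\to{}_tM'$. Together with the identity of $M'$, they intertwine $\sigma_f$ and $\tau_f$, so they induce a natural map $\Phi\to\Psi$. It is an isomorphism when $M$ and $M'$ are degreewise free over $\Lambda$. This holds on the image of $R_2$, because $\Hom_k(\Lambda,k)\cong\Lambda$. Therefore $\Phi^{L_2}\cong\Psi^{L_2}$. Finally, $\Psi$ preserves equalizers and $f$ is the equalizer of $R_2L_2f\rightrightarrows(R_2L_2)^2f$, so $\Psi^{L_2}\cong\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Put
$$A=k\times\Lambda\times\Lambda,\qquad B=k\times k\times k\subseteq A,\qquad X={}_AA_B.$$
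Then ${}_AX$ is free of rank one, and $X_B$ is finitely generated projective, hence strictly dualizable. The functor $-\otimes_AX$ is restriction of scalars, which is left Quillen.

Apply Lemma \ref{lem:glue} to $\Phi$ and $L_1$. By Lemma \ref{lem:phi}(2), the dg comonad \eqref{eq:glue} on $\VV_A$ has the form $-\otimes_AC$ for a finite-dimensional coring $C$. By Lemma \ref{lem:phi}(3), $\VV_A^C\simeq\Gl(\Phi)$. In the same way $\Gl(0)\simeq\VV_A^{C_0}$ for a coring $C_0$, and $\Phi\to0$ induces a morphism of corings $C\to C_0$. Let $D=X_*(C_0)$, and let $T$ be the composite
$$C\otimes_AX\to C_0\otimes_AX\to X\otimes_BD,$$
where the second map is the universal braiding of \cite[\S3.4]{bh}. Lemma \ref{lem:glue} for $L_2$, together with Lemma \ref{lem:phi}(3), identifies the factorization \eqref{eq:factor} with
$$\Gl(\Phi)\xrightarrow{\ \Can_X\ }\Gl(\Psi)\xrightarrow{\ (g_T)_*\ }\Gl(0).$$
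Both $T_*$ and $(g_T)_*$ forget the third entry of a triple.

For $\Xi\in\{\Phi,\Psi\}$, the functor $\Gl(\Xi)\to\Gl(0)$ preserves and reflects weak equivalences. Its right adjoint is
$$(W,f)\mapsto\big(W\oplus\Xi(f),f,\mathrm{pr}_2\big).$$
So the counit at $(W,f)$ is a weak equivalence if and only if $\Xi(f)$ is acyclic. All objects are cofibrant. By \cite[Corollary 1.3.16]{hovey}, the adjunction is therefore a Quillen equivalence if and only if $\Xi(f)$ is acyclic for every fibrant $(W,f)$. By Lemma \ref{lem:phi}(1), $T_*$ is a Quillen equivalence.

Every object of $\Gl(0)=\VV\times\Ar$ that is concentrated in degree $0$ is fibrant. Indeed, morphisms into it factor uniquely through $H_0$ of their source, and $H_0$ inverts weak equivalences. For the same reason, $B$ is fibrant in $\VV_B$. In particular $(0,f_0)$ is fibrant, while $\Psi(f_0)$ is not acyclic. Hence $(g_T)_*$ is not a Quillen equivalence. By 2-out-of-3, neither is $\Can_X$.
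\end{proof}

\begin{remark}
The same corings can be regarded as corings in unbounded complexes. There $\Can_X$ is a Quillen equivalence, by Theorem \ref{thm:main}. The argument above breaks down because $(0,f_0)$ is no longer fibrant.
\end{remark}

\appendix

\section{Combinatorial model categories}
We record the two existence results used above. The first is a special case of a theorem of Hess, K\c{e}dziorek, Riehl and Shipley.

\begin{theorem}[{\cite[Theorem 2.2.1]{hkrs}}]\label{thm:hkrs}
Let $\UU\colon\EE\to\NN$ be a left adjoint from a locally presentable category to a combinatorial model category. Suppose that, for every $E\in\EE$, the object $\UU E$ is cofibrant and the fold map of $E$ factors as $E\amalg E\xrightarrow{i}E'\xrightarrow{p}E$, with $\UU i$ a cofibration and $\UU p$ a weak equivalence. Then $\EE$ has the left-induced model structure, whose cofibrations and weak equivalences are created by $\UU$.
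\end{theorem}

The coalgebras over an accessible comonad on a locally presentable category again form a locally presentable category \cite[Proposition A.1]{cr}. This covers the categories to which we applied the theorem.

The second result follows directly from theorems of Dugger and Lurie, and is presumably known to experts.

\begin{proposition}\label{prop:resolution}
Every combinatorial model category $\MM$ has a presheaf resolution.
\end{proposition}

\begin{proof}
For a small category $\CC$, let $U\CC$ be the category of simplicial presheaves on $\CC$ with the projective model structure. By \cite[Theorem 1.1]{dugger}, there are a small category $\CC$, a set $J$ of morphisms in $U\CC$, and a left Quillen equivalence $L_JU\CC\to\MM$ from the left Bousfield localization at $J$.

The slice $\sSet/N\CC$ over the nerve of $\CC$ is the category of presheaves on the category of simplices of $N\CC$. Its contravariant model structure is left proper, combinatorial and simplicial, with the monomorphisms as cofibrations \cite[\S2.1.4]{htt}. Straightening is a left Quillen equivalence $\mathrm{St}\colon\sSet/N\CC\to U\CC$ \cite[Theorem 2.2.1.2]{htt}.

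For each member of $J$, choose a morphism of $\sSet/N\CC$ whose image under $\mathrm{St}$ is isomorphic to it as an arrow of $\Ho U\CC$. Let $\PP$ be the left Bousfield localization of $\sSet/N\CC$ at the chosen set $J_0$. It exists by \cite[Proposition A.3.7.3]{htt}, and it has the same cofibrations. A Quillen equivalence remains one after localizing the source at a set of morphisms and the target at its derived image \cite[Theorem 3.3.20]{hirschhorn}. The sets $\mathrm{St}(J_0)$ and $J$ define the same localization of $U\CC$. Hence the composite $\PP\to L_JU\CC\to\MM$ is a presheaf resolution.
\end{proof}

\end{document}
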